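\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHP}{RH problem}[section]
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{The Degasperis--Procesi Equation in Transition Zones:\\
Painlev\'e Asymptotics without Contour Deformation}
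\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Zhou and Fan used $\bar\partial$-steepest descent to describe solutions of the Degasperis--Procesi equation near the rays $x/t=-3/8$ and $x/t=3$ in terms of the Painlev\'e II equation. We give a short proof of their theorem. The Riemann--Hilbert problem is reduced to a scalar equation on the real line, and one stationary phase estimate compares this equation with the Airy integral equation. No lenses, $\bar\partial$-problem or local parametrices are needed, and both zones are treated at once. The error terms improve to $\cO(t^{-2/3})$ and $\cO(t^{-1})$, and the reflection coefficient may have modulus one at $k=\pm1$.

\medskip
\noindent\emph{Keywords:} Degasperis--Procesi equation, Riemann--Hilbert problem, Hankel operator, Painlev\'e transcendents.
\end{abstract}

\tableofcontents

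\section{Introduction and Main Results}

The subject of this paper is the long-time behavior of the solution of the Degasperis--Procesi (DP) equation
\begin{align}
&u_t-u_{txx}+3\kappa u_x+4uu_x=3u_xu_{xx}+uu_{xxx},\qquad x\in\R,\ t>0,\label{DP}\\
&u(x,0)=u_0(x).\label{IC}
\end{align}
The constant $\kappa>0$ is scaled to $1$. The function $u_0$ is real, belongs to the Schwartz class $\mathcal S(\R)$, and satisfies $1+u_0-u_0''>0$. This is the condition under which its scattering data are defined.

Equation \eqref{DP} was singled out in \cite{DP}, and its third order Lax pair was found in \cite{DHH}. It models shallow water waves of moderate amplitude \cite{CL}. Its inverse scattering theory was developed in \cite{CIL} and by Boutet de Monvel and Shepelsky \cite{BS}, whose Riemann--Hilbert (RH) problem is our starting point. Asymptotics along rays $\xi=x/t$ were studied in \cite{BS,ZWF}, and on the half-line in \cite{BLS}. Their character changes at the two extreme values of the group velocity, that is, in the transition zones
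\begin{itemize}
\item $\cT_1$: $|\xi+\frac38|\,t^{2/3}<C$;
\item $\cT_2$: $|\xi-3|\,t^{2/3}<C$,
\end{itemize}
where $C>0$ is arbitrary. The asymptotics in these zones are due to Wang, Zhou and Fan \cite{WZF}. Our purpose is to prove their theorem more simply.

Put $\omega=e^{2\pi\ii/3}$, $k_*=e^{\pi\ii/6}$, and
\begin{equation}\label{theta}
p(k)=k-\frac1k,\qquad t\theta(k)=y\,p(k)-\frac{3t\,p(k)}{1+p(k)^2},
\end{equation}
where $y$ is a real parameter. Each zone has the following constants and critical points $k_j$:
\[
\begin{array}{c|cccc}
&\xi_0&\sigma&\alpha&k_j\\ \hline
\cT_1&-3/8&-1&9/32&\pm(\sqrt7+\sqrt3)/2,\quad \pm(\sqrt7-\sqrt3)/2\\
\cT_2&3&1&9&\pm1
\end{array}
\]
Let $r$ be the reflection coefficient. Within each zone, $\varrho=|r(k_j)|\le1$ is independent of $j$ (see Section \ref{basic}). Let $v$ be the unique solution of
\begin{equation}\label{PII}
v''=2v^3+sv,\qquad v(s)\sim\varrho\Ai(s),\quad s\to+\infty.
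\end{equation}
The scattering data also determine a function $d$ with $|d|=|r|$ and a constant $x_0$, both given in \eqref{d}. Set
\begin{equation}\label{svar}
s=\sigma\alpha^{-1/3}\Big(\frac yt-\xi_0\Big)t^{2/3},\qquad
\varphi_j=\arg d(k_j)+\sigma t\theta(k_j),\qquad
c_j=\tfrac12\alpha^{1/3}p'(k_j),
\end{equation}
\begin{equation}\label{E}
R_j=\frac{\ii}{2c_j}\Big(v(s)e^{\ii\varphi_j}-\int_s^\infty v^2\Big),\qquad
\cE(k)=\sum_j\Big(\frac{R_j}{\omega^\sigma k-k_j}+\frac{\bar R_j}{\omega^{-\sigma}k-k_j}\Big),
\end{equation}
\begin{equation}\label{f}
f(y,t)=\partial_t\big(\cE(\omega^2k_*)-\cE(\omega k_*)\big).
\end{equation}
From now on $\partial_t$ is taken at fixed $y$.

\begin{theorem}\label{main}
Let $u$ solve \eqref{DP}--\eqref{IC}, with reflection coefficient and discrete spectrum as in Section \ref{basic}. The following formulas hold uniformly as $t\to\infty$.
\begin{itemize}
\item In $\cT_1$, where $\varrho=\big|r\big(\frac{\sqrt7+\sqrt3}2\big)\big|$,
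\begin{equation}\label{u1}
u(x,t)=t^{-1/3}f(x-x_0,t)+\cO(t^{-2/3}).
\end{equation}
\item In $\cT_2$, where $\varrho=|r(1)|$,
\begin{equation}\label{u2}
u(x,t)=t^{-1/3}f(x-x_0,t)+\cO(t^{-1})
=-\frac{3^{2/3}}{2t^{2/3}}\big(\tilde v'(s)+\tilde v(s)^2\big)+\cO(t^{-1}),
\end{equation}
where $\tilde v=\pm v$ is fixed by $\tilde v(s)\sim r(1)\Ai(s)$ as $s\to+\infty$.
\end{itemize}
In both zones $s$ may be evaluated at $y=x$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{WZF}, whose errors are $\cO(t^{-2/3+4\delta_i})$ with $\frac1{27}<\delta_i<\frac1{12}$. The quantities $s$ and $c_j$ are the same as there, because $(7\pm\sqrt{21})^3=8(98\pm21\sqrt{21})$. The leading coefficient there is $\partial_t\sum_l(E_{l2}-E_{l1})(k_*)$, where
\[
E(k)=\sum_j\frac1{c_j}\Big(\frac{M_j}{k-k_j}+\frac{\omega\Gamma_3\bar M_j\Gamma_3}{k-\omega k_j}+\frac{\omega^2\Gamma_2\bar M_j\Gamma_2}{k-\omega^2k_j}\Big)
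\]
and $\Gamma_3,\Gamma_2$ are the matrices of the transpositions $(23),(13)$. The matrices $M_j$ are built from the Painlev\'e function $-v$. The column sums of $M_j/c_j$ are $(R_j,\bar R_j,0)$ in $\cT_1$ and $(\bar R_j,R_j,0)$ in $\cT_2$. Hence the column sums of $E(k)$ are $\cE(\omega k),\cE(\omega^2k),\cE(k)$, and the coefficient is \eqref{f}.

Three details of \cite{WZF} need care. In $\cT_1$, its Theorem 1.1 and Corollary 3.3 give opposite signs to the Painlev\'e function; our proof confirms the corollary. Its function $\delta$ must be read as the solution of its scalar RH problem, since the displayed exponent has the opposite sign. Finally, the phases $\varphi_j$ are functions of $y$, and in $\cT_1$ the shift $x_0$ has to be kept in them.
\end{remark}

Painlev\'e transition zones were first analyzed for the KdV and modified KdV equations \cite{SA,DZ}. The Camassa--Holm equation, which has two such zones as well, was treated in \cite{BIS}. Our proof returns to the linear integral equation for Painlev\'e II found by Ablowitz and Segur \cite{AS} and studied in \cite{HM,TW}. Direct estimates of Marchenko equations were used for KdV asymptotics in \cite{Sch,EMT}. Varzugin \cite{Var} and Do \cite{Do} developed real-variable methods for oscillatory $2\times2$ RH problems. The near orthogonality of different critical points goes back to Deift and Zhou \cite{DZ}, and scalar formulations of third order inverse problems go back at least to Caudrey \cite{Cau}. Our conjugating factor is that of \cite{WZF}, which combines devices from \cite{DZ,DKKZ}.

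The simplification rests on one observation. Seen from one of the three lines of the jump contour, the other two lines and the poles contribute only a smooth forcing term. It is therefore enough to solve a forced Marchenko equation on one line, and a Neumann series then determines the forcing. Each estimate carries one time derivative, which justifies the differentiation in the reconstruction formula.

Section \ref{secRH} derives the scalar equation. Section \ref{secP} solves it asymptotically and proves Theorem \ref{main}. Appendix \ref{appr} proves the properties of $r$ that we use, and Appendix \ref{appA} records the classical facts about the Airy operator.

\section{A Scalar RH Characterization of the DP Equation}\label{secRH}

We write $\cC g(z)=\frac1{2\pi\ii}\int_\R\frac{g(k)}{k-z}\,dk$. The subscripts $+$ and $-$ denote boundary values on $\R$ from above and from below.

\subsection{The basic RH problem}\label{basic}

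Let $q=(1+u-u_{xx})^{1/3}>0$ and $y=x-\int_x^\infty(q-1)\,dx'$, so that $y$ increases with $x$. Let $\Sigma=\R\cup\omega\R\cup\omega^2\R$. The row vector $m=(m_1,m_2,m_3)(k;y,t)$ constructed in \cite{BS} solves RH problem \ref{rhp} below, and
\begin{equation}\label{rec}
x=y+\log\frac{m_2}{m_1}(k_*),\qquad u=\partial_tx(y,t).
\end{equation}

We take this representation as given, in the same setting as \cite[Section 2.1]{WZF}. Thus $r\in\mathcal S(\R)$ and $r(1/k)=\overline{r(k)}$, so that $r$ vanishes to infinite order at $0$. The discrete spectrum consists of finitely many distinct simple poles $\omega^l\zeta,\ \omega^l\bar\zeta$ with $l=0,1,2$ and $\zeta\in Z$, where
\[
Z\subset\{|\zeta|=1,\ 0<\im\zeta<\tfrac{\sqrt3}2,\ \im\zeta\neq\tfrac12\}.
\]
In the notation of \cite{WZF}, $Z$ consists of the poles of the first type and $\omega$ times the poles of the second type.

\begin{RHP}\label{rhp}
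The vector $m$ has the following properties.
\begin{itemize}
\item It is meromorphic off $\Sigma$, bounded away from its poles, and tends to $(1,1,1)$ at infinity. Since the jump is smooth, $m$ is smooth up to $\Sigma\setminus\{0\}$ from either side.
\item $m_j(k)=m_3(\omega^jk)$ and $m_3(k)=\overline{m_3(\bar k)}=m_3(1/k)$.
\item On $\R$ the component $m_3$ has no jump, and
\begin{equation}\label{jump}
m_{2+}-m_{2-}=\bar re^{\ii t\theta}m_{1+},\qquad m_{1+}-m_{1-}=-re^{-\ii t\theta}m_{2-}.
\end{equation}
\item The poles of $m_3$ are the points $\omega^2\zeta$, $\zeta\in Z$, and their conjugates. With constants $C_\zeta\ne0$,
\begin{equation}\label{res}
\res_{\omega^2\zeta}m_3=C_\zeta e^{\ii t\theta(\zeta)}m_3(\omega\zeta).
\end{equation}
\end{itemize}
\end{RHP}

The next lemma concerns only the direct problem at $t=0$. It is proved in Appendix \ref{appr}.

\begin{lemma}\label{lemr}
We have $|r(-k)|=|r(k)|$, $r(-1)=r(1)\in\R$, and $|r(k)|<1$ for $k\ne\pm1$. Either $|r(1)|<1$, or $r(1)=-1$ and $1-|r|^2$ has zeros of order exactly two at $\pm1$.
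\end{lemma}

\subsection{A regular scalar problem}

Let $\delta=\exp\cC[\log(1-|r|^2)]$ in $\cT_1$ and $\delta=1$ in $\cT_2$. Define
\[
H(k)=\frac1{\delta(k)}\prod_{\zeta\in Z,\ \im\zeta<1/2}\frac{k-\zeta}{k-\bar\zeta},\qquad
T_j(k)=\frac{H(\omega^{j+1}k)}{H(\omega^{j+2}k)},\qquad \mu=m_3T_3,
\]
and
\begin{equation}\label{d}
d=-r\,\frac{T_{1-}}{T_{2+}}\ \text{ in }\cT_1,\qquad
d=\bar r\,\frac{T_2}{T_1}\ \text{ in }\cT_2,\qquad
x_0=\log\Big|\frac{T_1}{T_2}(k_*)\Big|.
\end{equation}
Then $\mu(\omega^jk)=(m_jT_j)(k)$. Since $\overline{H(\bar k)}=1/H(k)$, we also have $\mu(k)=\overline{\mu(\bar k)}$.

\begin{proposition}\label{scalar}
Let $y/t$ be sufficiently close to $\xi_0$.
\begin{itemize}
\item[(a)] We have $|d|=|r|$ and $d\in\mathcal S(\R)$, and $d$ vanishes to infinite order at $0$.
\item[(b)] The poles of $\mu$ are simple and lie in a fixed finite set $P$ disjoint from $\Sigma$. For $z\in P$ we have $\res_z\mu=\beta_z\mu(z')$, where $z'\notin P\cup\Sigma$ is fixed and $|\beta_z|+|\partial_t\beta_z|\lesssim e^{-ct}$ with $c>0$.
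\item[(c)] There is a function $F$ on $\R$, equal to $d$ times a bounded function, such that
\begin{align}
\mu(k)&=1+\cC F(\omega^\sigma k)+\overline{\cC F(\omega^\sigma\bar k)}+\sum_{z\in P}\frac{\beta_z\mu(z')}{k-z},\label{mu}\\
F&=d\,e^{\ii\sigma t\theta}\,(b-\cC_+\bar F),\label{F}\\
b(k)&=1+\cC F(\omega^{-\sigma}k)+\sum_{z\in P}\frac{\beta_z\mu(z')}{\omega^\sigma k-z},\qquad k\in\R.\label{b}
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{lemr}, $1-|r|^2=\big(\frac{k^2-1}{k^2+1}\big)^{2n}e^\ell$, where $n\in\{0,1\}$ and $\ell$ is real and lies in $L^2$ with all its derivatives. So in $\cT_1$
\begin{equation}\label{delta}
\delta(k)=\Big(\frac{k^2-1}{(k\pm\ii)^2}\Big)^{\pm n}e^{\cC\ell(k)},\qquad \pm\im k>0,
\end{equation}
and $\cC\ell$ is bounded with all its derivatives in each half-plane. In the two zones, $d$ is $-r$ or $\bar r$ multiplied by
\[
\Big(\frac{H_+(k)H_-(k)}{H(\omega k)H(\omega^2k)}\Big)^{\sigma}.
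\]
This factor has modulus one because $\overline{H(\bar k)}=1/H(k)$. Its derivatives are bounded on $\R\setminus\{0\}$ because $k^2-1$ cancels in $\delta_+\delta_-$.

(b) For $\zeta\in Z$, formula \eqref{theta} gives
\[
\ii t\theta(\zeta)=2t\im\zeta\,\Big(\frac3{1-4(\im\zeta)^2}-\frac yt\Big).
\]
If $\im\zeta>\frac12$, the first fraction is less than $-\frac32$, and \eqref{res} already has the required form. If $\im\zeta<\frac12$, the fraction exceeds $3$. In this case $T_3$ has a simple zero at $\omega^2\zeta$ and a simple pole at $\omega\zeta$. So $\mu$ is regular at $\omega^2\zeta$, and \eqref{res} becomes
\[
\res_{\omega\zeta}\mu=C_\zeta'e^{-\ii t\theta(\zeta)}\mu(\omega^2\zeta)
\]
with a constant $C'_\zeta$. The conjugate poles follow by symmetry.

(c) We first check that $\mu$ is bounded near $\Sigma$. Only the case $n=1$ in $\cT_1$ needs an argument. By \eqref{delta} and symmetry, it suffices to show $m_{2+}(\pm1)=0$, as this cancels the simple poles of $H_+$. The symmetry $m_2(1/k)=m_1(k)$ gives $m_{2-}(\pm1)=m_{1+}(\pm1)$. Since $r(\pm1)=-1$ and $\theta(\pm1)=0$, the claim follows from \eqref{jump}.

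Let $F$ be the jump of $k\mapsto\mu(\omega^{-\sigma}k)$ across $\R$. Then
\begin{equation}\label{Fj}
F(k)=d(k)\,e^{\ii\sigma t\theta(k)}\,\mu\big(\omega^\sigma(k+\ii0)\big).
\end{equation}
In $\cT_2$ this is the first relation in \eqref{jump} multiplied by $T_2$. In $\cT_1$, eliminate $m_{2-}$ from \eqref{jump} to get
\[
(1-|r|^2)m_{1+}-m_{1-}=-re^{-\ii t\theta}m_{2+},
\]
then multiply by $T_{1-}$ and use $T_{1+}=(1-|r|^2)T_{1-}$.

The function $\mu$ jumps only across $\omega^{-\sigma}\R$ and the conjugate line, and tends to $1$ at infinity. Cauchy's formula therefore gives \eqref{mu}. Inserting \eqref{mu} in \eqref{Fj} and using $\overline{\cC F(\bar k)}=-\cC\bar F(k)$, we obtain \eqref{F} and \eqref{b}.
\end{proof}

\section{Painlev\'e Asymptotics in Transition Zones $\cT_1$ and $\cT_2$}\label{secP}

Throughout this section $t$ is large and $s$ ranges over a fixed bounded interval. Put
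\[
\eps=(\alpha t)^{-1/3},\qquad \eps_j=\frac{\eps}{p'(k_j)}=\frac{t^{-1/3}}{2c_j},\qquad \Theta=\sigma t\theta.
\]
By \eqref{theta} and \eqref{svar},
\begin{equation}\label{phase}
\Theta=\eps^{-3}\theta_0(p)+\eps^{-1}sp,\qquad
\theta_0'(p)=\frac{4(p^2-3)^2}{3(1+p^2)^2}\ \text{ in }\cT_1,\qquad
\theta_0'(p)=\frac{p^2(p^2+3)}{3(1+p^2)^2}\ \text{ in }\cT_2.
\end{equation}
In both zones $\theta_0'(p)\sim(p-p(k_j))^2$ near $p(k_j)$, and $\theta_0'$ has a positive lower bound away from these points.

Let $\eta=1$ in $\cT_1$ and $\eta=\eps$ in $\cT_2$. For a number, function or operator $Y$ depending on $(y,t)$, we write
\[
Y=\cO_*(M)\qquad\text{if}\qquad \|Y\|\lesssim M\ \text{ and }\ \|\partial_tY\|\lesssim\eta M.
\]
Such bounds multiply, by the Leibniz rule. If $Y=\cO_*(1)$ and $\|Y^{-1}\|\lesssim1$, then $Y^{-1}=\cO_*(1)$. We have
\begin{equation}\label{dots}
\partial_t\eps=\cO(\eps^4),\qquad \partial_ts=-\sigma\xi_0\eps-\frac s{3t}=\cO(\eps),\qquad \partial_t\Theta(k_j)=\cO(\eta),
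\end{equation}
where the last bound holds in $\cT_2$ because $\Theta(\pm1)=0$.

\subsection{An oscillatory integral}

Let $\cX$ be the Banach space of bounded functions on $\R$ with ten bounded continuous derivatives. Let $\cY$ be the space of $a\in C^{10}(\R\setminus\{0\})$ with
\[
\|a\|_\cY=\max_{n\le10}\,\sup_k\,(|k|+|k|^{-1})^3|a^{(n)}(k)|<\infty.
\]
Clearly $\|ab\|_\cY\lesssim\|a\|_\cY\|b\|_\cX$. For $\tau,X\ge0$ define
\[
h_a(\tau)=\frac1{2\pi}\int_\R a(k)e^{\ii\Theta(k)+\ii k\tau}dk,\qquad
(U_jg)(\tau)=\eps_je^{\ii k_j\tau}g(\eps_j\tau),\qquad \Ai_s(X)=\Ai(s+X).
\]

\begin{lemma}\label{osc}
For $a\in\cY$ independent of $t$, uniformly in $\tau\ge0$,
\[
h_a(\tau)=\sum_ja(k_j)e^{\ii\Theta(k_j)}(U_j\Ai_s)(\tau)+\cO_*\big(\eps^2(1+\eps\tau)^{-2}\|a\|_\cY\big).
\]
\end{lemma}

\begin{proof}
Let $\|a\|_\cY\le1$. A fixed partition of unity leaves two cases.

Suppose that $a$ vanishes near every $k_j$. On its support, by \eqref{phase}, the phase $\Phi=\Theta+k\tau$ satisfies
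\[
\Phi'\gtrsim t(1+k^{-2})+\tau,\qquad |\Phi^{(n+1)}|\lesssim(1+|k|^{-1})^n\Phi'.
\]
Three integrations by parts give $|h_a|\lesssim(t+\tau)^{-3}\lesssim\eps^3(1+\eps\tau)^{-3}$. Differentiation in $t$ multiplies $a$ by $-3\ii\sigma p/(1+p^2)\in\cX$, so $\partial_th_a$ obeys the same bound.

Suppose now that $a$ is supported in a small neighborhood of $k_j$. The substitution $k=k_j+\eps_jw$ gives $h_a(\tau)=\eps_je^{\ii\Theta(k_j)+\ii k_j\tau}J(\eps_j\tau,s,\eps)$, where
\[
J(X,s,\eps)=\frac1{2\pi}\int a(k_j+\eps_jw)e^{\ii\Psi}dw,\qquad
\Psi=w^3B_3(\eps w)+swB_1(\eps w)+Xw.
\]
Here $B_3$ and $B_1$ are smooth, $B_3(0)=\frac13$ and $B_1(0)=1$. On the support of the integrand $\eps w$ is small, so $\Psi_w\ge\frac12w^2+X-\cO(1)$. Hence $D=1+\ii\Psi_w$ satisfies
\[
|D|\gtrsim1+w^2+X,\qquad |\partial_w^nD|\lesssim1+w^2\quad(n\ge1).
\]
Since $e^{\ii\Psi}=D^{-1}(1+\partial_w)e^{\ii\Psi}$, eight integrations by parts give
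\[
J=\frac1{2\pi}\int e^{\ii\Psi}L^8\big[a(k_j+\eps_jw)\big]dw,\qquad Lg=(1-\partial_w)(g/D).
\]
The integrand is $\cO((1+w^2+X)^{-8})$, and each derivative in $X$, $s$ or $\eps$ costs at most a factor $(1+w^2)^2$. So $J$ is of class $C^2$ up to $\eps=0$, and its derivatives of order at most two are $\cO((1+X)^{-3})$.

At $\eps=0$, undoing the integrations by parts gives Airy's integral:
\[
J(X,s,0)=a(k_j)\Ai(s+X).
\]
The difference $J(X,s,\eps)-J(X,s,0)$ and its first derivatives in $X$ and $s$ are $\cO(\eps(1+X)^{-3})$. Its derivative in $\eps$ is $\cO((1+X)^{-3})$. At $X=\eps_j\tau$ this difference is therefore $\cO_*(\eps(1+\eps\tau)^{-2})$ by \eqref{dots}, and the lemma follows.
\end{proof}

\subsection{Asymptotic analysis on a single line}

We now solve \eqref{F} with $b$ regarded as given. Operators are linear over $\R$.

\begin{proposition}\label{line}
For large $t$ and every $b\in\cX$, equation \eqref{F} has a unique solution $F=Sb\in L^2(\R)$. Let $\phi$ be independent of $t$, with $\|d\phi\|_\cY\le1$. Then, uniformly in $\phi$, the functional $b\mapsto\int\phi\,Sb\,dk$ on $\cX$ is $\cO_*(\eps)$, and
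\begin{equation}\label{S1}
\frac1{2\pi}\int_\R\phi\,S1\,dk=\sum_j\eps_j\phi(k_j)\Big(v(s)e^{\ii\varphi_j}-\int_s^\infty v^2\Big)+\cO_*(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step I: A Marchenko equation.}
Put $G(\tau)=\frac1{2\pi}\int Fe^{\ii k\tau}dk$ for $\tau>0$. Then $\cC_+\bar F(k)=\int_0^\infty\overline{G(\tau)}e^{\ii k\tau}d\tau$. Thus \eqref{F} expresses $F$ through $G$, and is equivalent to the equation
\begin{equation}\label{GLM}
(1+\cH)G=h_{db},\qquad (\cH G)(\tau)=\int_0^\infty h_d(\tau+\tau')\overline{G(\tau')}\,d\tau',
\end{equation}
in $L^2(\R_+)$. Integrating \eqref{F} against $\phi$ gives
\begin{equation}\label{pair}
\frac1{2\pi}\int_\R\phi F\,dk=h_{d\phi b}(0)-\int_0^\infty h_{d\phi}\,\bar G\,d\tau.
\end{equation}

In Lemma \ref{osc}, for $\|a\|_\cY\lesssim1$, the main term is $\cO_*(\eps^{1/2})$ and the remainder is $\cO_*(\eps^{3/2})$ in $L^2(\R_+)$. As a kernel depending on $\tau+\tau'$, the remainder is $\cO_*(\eps)$ in Hilbert--Schmidt norm. Therefore
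\begin{equation}\label{split}
\cH=\sum_j\cH_j+\cO_*(\eps),
\end{equation}
where $\cH_j=\cO_*(1)$ is defined like $\cH$, with $h_d$ replaced by $\gamma_jU_j\Ai_s$, and
\[
\gamma_j=d(k_j)e^{\ii\Theta(k_j)}=\varrho e^{\ii\varphi_j}.
\]
Let $\cA$ be the operator on $L^2(\R_+)$ with kernel $\Ai(s+X+X')$. A change of variables gives
\begin{equation}\label{inter}
\cH_jU_jg=\gamma_jU_j\cA\bar g.
\end{equation}
Since $U_j$ is a multiple of a unitary operator, Appendix \ref{appA} yields $\|\cH_j\|\le\|\cA\|\le\vartheta$ for a constant $\vartheta<1$.

\emph{Step II: Separating the critical points.}
Suppose that $g$, $\tilde g$ and their first two derivatives are $\cO_*(e^{-X})$. For $j\ne l$, one integration by parts against $e^{\ii(k_j-k_l)\tau}$ gives
\begin{equation}\label{orth}
\int_0^\infty U_j\tilde g\;\overline{U_lg}\,d\tau=\cO_*(\eps^2).
\end{equation}
Taking for $\tilde g$ a translate of $\Ai_s$, we get $(\cH_jU_lg)(\tau)=\cO_*(\eps^2e^{-\eps_j\tau})$. Taking translates of $\Ai_s$ for both functions, we see that the kernel of $\cH_j\cH_l$ is $\cO(\eps^2e^{-\eps_j\tau-\eps_l\tau'})$. Hence
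\begin{equation}\label{cross}
\cH_jU_lg=\cO_*(\eps^{3/2})\ \text{ in }L^2,\qquad \|\cH_j\cH_l\|\lesssim\eps\qquad(j\ne l).
\end{equation}
Fix $n$ with $4\vartheta^n\le\frac14$. By \eqref{split} and \eqref{cross}, the operator $\cH^n=\sum_j\cH_j^n+\cO(\eps)$ has norm at most $\frac12$ for large $t$. The Neumann series then gives $(1+\cH)^{-1}=\cO_*(1)$. So \eqref{GLM} is uniquely solvable, and the map $b\mapsto G$ is $\cO_*(\eps^{1/2})$. The bound on the functional follows from \eqref{pair}.

\emph{Step III: The case $b=1$.}
Let $Q=(1-\varrho^2\cA^2)^{-1}\Ai_s$, which is real, and let $g_j=\gamma_jQ-\varrho^2\cA Q$. Since $|\gamma_j|=\varrho$, we have
\begin{equation}\label{model}
g_j+\gamma_j\cA\bar g_j=\gamma_j\Ai_s.
\end{equation}
As $g_j=\cO_*(1)$ in $L^2$, this equation also shows that $g_j$ has the decay required in Step II. By \eqref{split}, \eqref{inter}, \eqref{cross} and \eqref{model},
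\[
(1+\cH)\sum_jU_jg_j=\sum_j\gamma_jU_j\Ai_s+\cO_*(\eps^{3/2})=h_d+\cO_*(\eps^{3/2}).
\]
Thus $G=\sum_jU_jg_j+\cO_*(\eps^{3/2})$ in $L^2$. Insert this in \eqref{pair}, and use Lemma \ref{osc} and \eqref{orth}. Up to $\cO_*(\eps^2)$, the result is
\[
\sum_j\eps_j\phi(k_j)\gamma_j\big(\Ai(s)-(\cA\bar g_j)(0)\big)=\sum_j\eps_j\phi(k_j)g_j(0).
\]
Finally, $g_j(0)=v(s)e^{\ii\varphi_j}-\int_s^\infty v^2$ by \eqref{TW}.
\end{proof}

\subsection{Asymptotic analysis on the whole contour}

\begin{proposition}\label{whole}
For each fixed $k\notin\Sigma\cup P$, we have $\mu(k)=1+t^{-1/3}\cE(k)+\cO_*(\eps^2)$.
\end{proposition}

\begin{proof}
If $k\in\R$ and $z\in\omega^{-\sigma}\R$, then $|k-z|\ge\frac{\sqrt3}2|k|$. Since $d$ vanishes to infinite order at $0$, the functions $d(k)(k-z)^{-n}$ are bounded in $\cY$ for each $n$, uniformly in such $z$. This has two consequences. First, the function $b$ in \eqref{b} lies in $\cX$, so $F=Sb$. Second, by Proposition \ref{line}, the operator $b\mapsto\cC[Sb](\omega^{-\sigma}\,\cdot\,)$ on $\cX$ is $\cO_*(\eps)$. The same proposition shows that the functional $b\mapsto\cC[Sb](z)$ is $\cO_*(\eps)$ for each fixed $z\notin\R$.

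Now consider \eqref{b} together with \eqref{mu} at the points $z'$. For the unknown $Y=\big(b,(\mu(z'))_{z\in P}\big)\in\cX\times\mathbb C^P$, these equations read
\[
Y=(1,\dots,1)+\mathcal KY.
\]
The bounds just proved and Proposition \ref{scalar}(b) give $\mathcal K=\cO_*(\eps)$. Hence $b=1+\cO_*(\eps)$, and the pole terms in \eqref{mu} are $\cO_*(\eps^2)$. For fixed $z\notin\R$, Proposition \ref{line} now yields
\[
\cC F(z)=\cC[S1](z)+\cO_*(\eps^2)=t^{-1/3}\sum_j\frac{R_j}{z-k_j}+\cO_*(\eps^2).
\]
Substitution in \eqref{mu} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{rec},
\[
e^{x-y}=\frac{T_1(k_*)}{T_2(k_*)}\,\frac{\mu(\omega^2k_*)}{\mu(\omega k_*)}.
\]
The second quotient tends to $1$, so the first, which is a nonzero constant, is positive. Proposition \ref{whole} gives
\begin{equation}\label{xy}
x=y+x_0+t^{-1/3}\big(\cE(\omega^2k_*)-\cE(\omega k_*)\big)+\cO_*(\eps^2).
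\end{equation}
By the definition of $\cO_*$ we may differentiate in $t$, and we obtain
\begin{equation}\label{uy}
u=t^{-1/3}f(y,t)+\cO(\eta\eps^2).
\end{equation}

These formulas hold uniformly for $|y-\xi_0t|\le(C+1)t^{1/3}$. Since $x$ increases with $y$ and $x-y$ is bounded there, this interval covers the zone $|x-\xi_0t|<Ct^{1/3}$ for large $t$. By \eqref{xy}, replacing $y$ by $x-x_0$ changes $s$ and the $\varphi_j$ by $\cO(\eps)$. Replacing $y$ by $x$ also changes $s$ by $\cO(\eps)$. By \eqref{dots}, the gradient of $f$ in the variables $(s,\varphi_j)$ is $\cO(\eta)$. These replacements therefore preserve \eqref{uy}, which proves \eqref{u1} and the first equality in \eqref{u2}.

It remains to evaluate $f$ in $\cT_2$. There $H(k)H(1/k)$ is constant, because $|\zeta|=1$. Hence $H(\pm1)^2=H(\pm\omega)H(\pm\omega^2)$, and $d(\pm1)=r(1)$ by Lemma \ref{lemr}. Both numbers $R_j$ are thus equal to $\ii R$, where
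\[
R=\tfrac12\,3^{-2/3}\Big(\tilde v(s)-\int_s^\infty\tilde v^2\Big)\in\R.
\]
For $|z|=1$ we have $\frac1{z-1}+\frac1{z+1}=\frac1{\ii\im z}$. This gives $\cE(\omega^2k_*)=0$ and $\cE(\omega k_*)=-3R$. Since $\partial_ts=-3^{1/3}t^{-1/3}+\cO(t^{-1})$,
\[
f=3\,\partial_tR=-\tfrac12\,3^{2/3}t^{-1/3}(\tilde v'+\tilde v^2)+\cO(t^{-1}).
\]
This proves the second equality in \eqref{u2}.\qed

\appendix

\section{Proof of Lemma \ref{lemr}}\label{appr}

Set $t=0$ and
\[
\lambda_j=\frac{\omega^jk+(\omega^jk)^{-1}}{\sqrt3},\qquad \nu_j=3\lambda_j^2-1,\qquad \Lambda=\lambda_j^3-\lambda_j=\frac{k^3+k^{-3}}{3\sqrt3}.
\]
By the construction in \cite{BS}, the functions $\psi_j=q^{-1}e^{\lambda_jy}m_j$ solve $\psi'''-\psi'=\Lambda q^3\psi$ with the following normalization. For $k$ off $\Sigma$ and the poles, and $n=0,1,2$, the function $e^{-\lambda_jx}\psi_j^{(n)}$ is bounded and tends to $\lambda_j^n$ as $x\to+\infty$. For $0<k\neq1$, $\psi_{1+}$ is the Jost solution asymptotic to $e^{\lambda_1x}$ at $+\infty$, and $\psi_{2+}$ has no $e^{\lambda_1x}$ component at $-\infty$. For real $k$ we have $\nu_2=\bar\nu_1$. Both have simple zeros at $k=1$, where $\nu_1/\nu_2\to-1$.

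\emph{The symmetry $k\mapsto-k$.}
For $\psi=\psi_j(k)$ and $\chi=\psi_l(-k)$, the expression $\psi''\chi-\psi'\chi'+\psi\chi''-\psi\chi$ is independent of $x$. It is $\cO(|e^{(\lambda_j-\lambda_l)x}|)$ on $\R$, so for $k\notin\Sigma$ it vanishes if $j\ne l$. If $j=l$, it equals $\nu_j$. On $\R$, the row $(\psi_1,\psi_2,\psi_3)$ has a jump matrix $V$ with $V_{12}=\bar r$ and $V_{21}=-r$. Pairing the $+$ boundary values at $k$ and $-k$, and using the jump in either argument, gives
\[
V(k)^T\operatorname{diag}(\nu_j)=\operatorname{diag}(\nu_j)\,V(-k).
\]
The $(2,1)$ entry is $\nu_1\overline{r(k)}=-\nu_2r(-k)$. Hence $|r(-k)|=|r(k)|$ and $r(-1)=\overline{r(1)}$. Also $r(1)$ is real, since $r(1/k)=\overline{r(k)}$.

\emph{The half-line $k>0$.}
Here $\Lambda>0$, $\lambda_3>0$, $\lambda_2=\bar\lambda_1$ and $\re\lambda_1=-\lambda_3/2$. The function $\psi=\psi_{1+}$ solves the Volterra equation
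\[
\psi(x)=e^{\lambda_1x}-\Lambda\int_x^\infty\sum_{j=1}^3\frac{e^{\lambda_j(x-x')}}{\nu_j}\,(q^3-1)(x')\,\psi(x')\,dx',
\]
whose kernel is real and smooth in $k$, also at $k=1$. So the integrals $I_j=\Lambda\int_\R e^{-\lambda_jx}(q^3-1)\psi\,dx$, $j=1,2$, are smooth in $k$, and $I_1(1)=I_2(1)\in\R$. For $k\ne1$ and $x\to-\infty$,
\[
\psi=a_1e^{\lambda_1x}+a_2e^{\lambda_2x}+o(e^{-\lambda_3x/2}),\qquad a_1=1-\frac{I_1}{\nu_1},\quad a_2=-\frac{I_2}{\nu_2},
\]
and this expansion may be differentiated. The normalization of $\psi_{2+}=\bar\psi+\bar r\psi$ gives $a_2+r\bar a_1=0$.

The function $W=(\psi\bar\psi'-\psi'\bar\psi)/(\lambda_2-\lambda_1)$ is the Jost solution of $W'''-W'=-\Lambda q^3W$ asymptotic to $e^{-\lambda_3x}$ at $+\infty$. Moreover,
\[
\Delta:=\lim_{x\to-\infty}e^{\lambda_3x}W=|a_1|^2-|a_2|^2=|a_1|^2(1-|r|^2).
\]
The characteristic root $-\lambda_3$ is simple and has the least real part. The Volterra equation for $W$ therefore defines $W$ and $\Delta$ continuously for all $k>0$, including $k=1$. The functions $W,-W',W''$ are positive near $+\infty$, and the differential equation keeps them positive as $x$ decreases. So $\Delta\ge0$, and $W$ does not tend to $0$ at $-\infty$. If $\Delta$ were zero, $W$ would tend to $0$ there, because the other two characteristic roots have positive real part. Thus $\Delta>0$ for all $k>0$.

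It follows that $|r|<1$ for $k\ne1$. If $I_1(1)=0$, then $a_1$ is bounded near $k=1$, and $|r(1)|<1$. Otherwise $|a_1|$ is comparable to $|k-1|^{-1}$, so $1-|r|^2$ has a zero of order exactly two, and $r=I_2/(\nu_2-\bar I_1)\to-1$ as $k\to1$.\qed

\section{The Airy Operator and the Painlev\'e II Equation}\label{appA}

The kernel $\Ai(s+X+X')$ defines a unitary operator on $L^2(\R)$, since the Fourier transform of $\Ai$ has modulus one. Its compression $\cA$ to $L^2(\R_+)$ is Hilbert--Schmidt and depends smoothly on $s$. If $\|\cA\|$ were $1$, the unitary operator would map some nonzero $g\in L^2(\R_+)$ to a function vanishing on $\R_-$. That function is entire, so it would be zero, which is impossible. Hence $\|\cA\|<1$, uniformly for bounded $s$.

Let $0\le\varrho\le1$ and $Q=(1-\varrho^2\cA^2)^{-1}\Ai_s$. Problem \eqref{PII} has a unique solution $v$, and
\begin{equation}\label{TW}
\varrho\,Q(0)=v(s),\qquad \varrho^2(\cA Q)(0)=\varrho^2\int_0^\infty\Ai_sQ\,dX=\int_s^\infty v^2.
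\end{equation}
These results are classical \cite{AS,HM}. We quote the form given in \cite{TW}. There the operator $K$ is $\varrho^2\cA^2$, translated to $(s,\infty)$, and the two quantities in \eqref{TW} are called $q$ and $u$. They are shown to satisfy $q''=sq+2q^3$, $q\sim\varrho\Ai$ and $u'=-q^2$.

\end{document}
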